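# Universal dynamics for the Vlasov equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Vlasov equation on the torus with a smooth pair interaction $W$ and no external force. For a $C^\infty$-dense set of interactions, we prove that the equation contains the flow of every polynomial vector field on every sphere, slowed down and multiplied by a rotation. Each of these flows is realized exactly and for all times, on an invariant manifold of smooth, compactly supported densities. One interaction works for all the flows at once, already on the circle. In particular, these autonomous equations have horseshoes made of smooth solutions.

## Introduction

Let $\mathbf T^d=\mathbf R^d/\mathbf Z^d$, $d\ge1$, and let $W\in C^\infty(\mathbf T^d)$ be even. A continuum of particles interacting through $W$ is described by a probability density $f_t(x,v)$ which solves
$$\partial_tf+v\cdot\partial_xf=\partial_x(W*\rho_f)\cdot\partial_vf,\qquad \rho_f(x)=\int_{\mathbf R^d}f(x,v)\,dv .\tag{$V_W$}$$
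This equation is Hamiltonian and globally well posed [6]. Most of what is known about its smooth solutions for large times concerns regular behaviour, such as Landau damping [14] and the travelling waves which escape it [12].

Chaotic solutions were found by Bessi [1], who built on the weak KAM theory of Gangbo and Tudorascu [7]. He takes $d=1$, supposes that $W$ has a unique, nondegenerate maximum point at the origin, and adds a time-periodic potential for which a single particle has a Birkhoff region of instability. Given any initial positions, he finds initial velocities for which the cloud visits a prescribed sequence of Mather sets. In that theorem the chaos comes from the external force: the cloud gathers near a Dirac mass and imitates one forced particle.

We ask whether the interaction alone can produce chaos, in a density which never concentrates and never develops small scales. More generally, we ask which dynamical systems can occur among the smooth solutions of $(V_W)$.

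**Definitions.** Let $N$ be a closed manifold. A *family of densities* on $N$ is a smooth, compactly supported function $F\colon N\times\mathbf T^d\times\mathbf R^d\to[0,+\infty)$ such that

- each $F_z=F(z,\cdot,\cdot)$ has integral $1$;
- the map $z\mapsto\rho_{F_z}\in L^2(\mathbf T^d)$ is an injective immersion.

Thus the $F_z$ are bounded in every $C^k$ norm, and $z$ can be read from the spatial density. A vector field $X$ on $N$ *embeds* in $(V_W)$ if there is a family of densities such that $t\mapsto F_{z(t)}$ solves $(V_W)$ for every orbit $z(t)$ of $X$.

A *polynomial field* on the sphere $S^\ell\subset\mathbf R^{\ell+1}$ is the restriction of a polynomial vector field tangent to $S^\ell$. We let $\mathcal C=\mathbf R/2\pi\mathbf Z$, with coordinate $\varphi$.

**Definition.** We call $W$ *universal* if, for every $\ell$ and every polynomial field $Y$ on $S^\ell$, there are $\omega,\epsilon_0>0$ such that the field $\omega(\epsilon Y+\partial_\varphi)$ on $S^\ell\times\mathcal C$ embeds in $(V_W)$ whenever $|\epsilon|\le\epsilon_0$.

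**Theorem 1.** *For every $d\ge1$, the universal interactions are dense, in the $C^\infty$ topology, among the smooth even functions on $\mathbf T^d$.*

Up to an additive constant, the hypotheses of [1] on $W$ are open, so some universal interactions satisfy them. The rotation disappears if we look at the solutions at the multiples of a fixed time. We denote by $\Phi_W^t$ the flow of $(V_W)$.

**Theorem 2.** *Let $W$ be universal.*

*1) Let $M$ be a closed manifold. Among the diffeomorphisms of $M$ isotopic to the identity, there is a $C^\infty$-dense set of maps $g$ with the following property: for some $T>0$ and some family of densities $F$ on $M$,*
$$\Phi_W^T(F_p)=F_{g(p)}\qquad\forall p\in M .$$

*2) There are $T>0$ and a set $\Lambda$ of smooth densities with a common compact support, compact in the $C^\infty$ topology, such that $\Phi^T_W(\Lambda)=\Lambda$ and $\Phi^T_W|_\Lambda$ is conjugate to the shift on $\{0,1\}^{\mathbf Z}$. The map $f\mapsto\rho_f$ is injective on $\Lambda$.*

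In the same way, point 1) gives hyperbolic strange attractors, together with smooth solutions which converge to them in every $C^k$ norm. A universal equation also contains, multiplied by a rotation, the Turing complete polynomial field on $S^{17}$ of Cardona, Miranda and Peralta-Salas [4].

The closest earlier results are those of Tao [16] for potential wells and nonlinear wave equations, and of Torres de Lizaur [17], who embeds every polynomial field on a sphere in the Euler equation of a suitable Riemannian manifold. There the equation is chosen after the flow, and the dimension of the target space or of the domain grows with it. Here a single scalar equation in one space dimension contains all the flows.

As far as we know, no compact invariant set of smooth densities with positive entropy was known for any equation of the form $(V_W)$. For some other Hamiltonian PDEs, symbolic dynamics over long but finite times is obtained in [8]. For the forced Navier–Stokes equation, which is dissipative, there is a computer-assisted construction of a horseshoe [3]. In [5], the word "chaotic" refers to the underlying geodesic flow.

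Our result has two limitations. We prove that the universal interactions are dense, not that they are generic; in particular, we say nothing about a prescribed kernel such as Coulomb's. Moreover, we do not claim that the invariant manifolds are stable.

The solutions are sums of finitely many small clusters. We make $W$ a quartic polynomial near each distance between two clusters, in such a way that every cluster feels an exactly quadratic potential. A cluster in such a potential only moves and breathes. This is the classical invariant of Ermakov and Lewis [11], which also underlies Kurth's pulsating solutions [10]; see [13] for another exact solution based on quadratic potentials.

We prescribe the motion of the clusters and then look for $W$. The obstruction is the law of action and reaction, which asks that a certain kernel be symmetric. The main work is to achieve this symmetry with finitely many clusters, all of positive mass. To first order along the diagonal, it is Tao's condition from [16]: there must be a one-form $\theta$ with $\theta(X)>0$ and $L_X\theta$ exact. The factor $\mathcal C$ is there to provide such a form, namely $d\varphi$.

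Section 1 contains two algebraic lemmas. In section 2 we build $W$ from a "balanced" family of clusters, and in section 3 we construct balanced families. The theorems are proved in section 4.

## §1. Notation and preliminaries

A *kernel* on a manifold $N$ is a smooth function $F(z,\tilde z)$ on $N\times N$. For a function $a$ on $N$ we write
$$a=a(z),\qquad\tilde a=a(\tilde z),\qquad\delta a=a-\tilde a .$$
We denote by $\partial F$ the one-form on $N$ obtained by differentiating $F$ in $\tilde z$ and then setting $\tilde z=z$. Vector fields always act on the first variable of a kernel. We write $F\equiv F'$ if $F-F'$ is the sum of a symmetric kernel and of a function of $z$ alone. Note that $\tilde a=(a+\tilde a)-a\equiv0$.

In the rest of this section, $N=S^\ell\times\mathcal C$, $z=(y,\varphi)$ and $y=(y_0,\dots,y_\ell)$. Let $U$ be the multiplicative group generated by the positive functions $2\pm y_i$ on $S^\ell$. Let $A$ be the algebra of the functions $g/u$ on $S^\ell$, with $g$ a polynomial and $u\in U$. It is generated by the $y_i$ and the $(2\pm y_i)^{-1}$, and it is closed under differentiation along polynomial fields.

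We shall use Pólya's theorem ([9], section 2.24) in the following form: a real polynomial which is strictly positive on the simplex $\Delta=\{\tau_j\ge0,\ \sum\tau_j=1\}$ coincides on $\Delta$ with a polynomial with nonnegative coefficients.

**Lemma 1.1.** *For every $a\in A$ there are $C>0$ and finitely many $c_j>0$, $u_j\in U$ such that $a+C=\sum_jc_ju_j^2$.*

**Proof.** We write $a=g/u^2$, where $g$ is a polynomial and $u$ is a product of factors $2\pm y_i$. For $C$ large, the polynomial $g_1=g+Cu^2$ is positive on $S^\ell$.

Let $R=8(\ell+1)+2$. The formula $\tau_i^\pm(y)=(2\pm y_i)^2/R$ maps $S^\ell$ into a simplex $\Delta$. We recover $y$ as $\eta(\tau(y))$, where $\eta_i(\tau)=R(\tau_i^+-\tau_i^-)/8$. The image of $S^\ell$ is the zero set of
$$Q(\tau)=(|\eta(\tau)|^2-1)^2+\sum_{i,\pm}\Big(\tau_i^\pm-\frac{(2\pm\eta_i(\tau))^2}R\Big)^2 .$$
By compactness, $g_1\circ\eta+\lambda Q$ is strictly positive on $\Delta$ for $\lambda$ large. We apply Pólya's theorem and substitute $\tau=\tau(y)$. This expresses $g_1$ on $S^\ell$ as a positive combination of squares of elements of $U$. Now we divide by $u^2$. ∎

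Let $a_1,a_2,\dots$ be the generators of $A$ listed above. Lemma 1.1, applied to $-\sum a_i^2$, gives $\sum a_i^2+\sum c_ju_j^2=C$. Hence the vector-valued function
$$w=(C+1)^{-1/2}\big(1,(a_i)_i,(\sqrt{c_j}\,u_j)_j\big)$$
satisfies $|w|=1$ on $S^\ell$. Its components $w_a$ belong to $A$ and generate it, and one of them is a nonzero constant.

Let $A_n$ be the span of the monomials of degree $n$ in the $w_a$. These finite-dimensional spaces increase with $n$, and their union is $A$. We set
$$E_n=A_n\oplus A_n\cos\varphi\oplus A_n\sin\varphi .$$
If $(g_a)$ is a basis of $E_n$, we denote by ${\rm Sym}_n$ the space of the kernels $\sum\Gamma_{ab}\,g_a\tilde g_b$ with $(\Gamma_{ab})$ a symmetric matrix. Such a kernel is *positive* if its matrix is positive definite. Equivalently, it is a finite sum $\sum p_i\tilde p_i$ in which the $p_i$ span $E_n$. We denote by $\mathcal S_n$ the subspace of the kernels in ${\rm Sym}_n$ which vanish on the diagonal $z=\tilde z$.

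We call a kernel *elementary* if it has the form
$$\Omega_0(y,\tilde y)+\Omega_1(y,\tilde y)\cos\delta\varphi+\Omega_2(y,\tilde y)\sin\delta\varphi,\qquad\Omega_0,\Omega_1,\Omega_2\in A\otimes A .$$
A symmetric elementary kernel belongs to ${\rm Sym}_n$ for $n$ large.

**Lemma 1.2.** *Let $\Omega$ be an antisymmetric elementary kernel with $\partial\Omega=0$. Then $\Omega=\sum_i\delta y_i\,T_i$, with $T_i\in\mathcal S_n$ for some $n$.*

**Proof.** The kernels $\Omega_0$ and $\Omega_1$ are antisymmetric, and the $d\varphi$-component of $\partial\Omega$ is $-\Omega_2(y,y)$. Thus all three vanish when $y=\tilde y$.

An element $\sum a_j\tilde b_j$ of $A\otimes A$ which vanishes when $y=\tilde y$ is equal to $-\sum a_j\,\delta b_j$. Moreover, for every $b\in A$, the kernel $\delta b$ lies in the ideal generated by the $\delta y_i$. This is clear for the generators of $A$, and it passes to products because $\delta(ab)=a\,\delta b+\tilde b\,\delta a$. Hence $\Omega=\sum\delta y_i\,T_i$ with $T_i$ elementary. Since $\Omega$ and $\delta y_i$ are antisymmetric, we can replace each $T_i$ by its symmetric part.

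The functions $\sigma_i=T_i(z,z)$ belong to $A$, and $\sum\sigma_i\,dy_i=-\partial\Omega=0$ on $S^\ell$. Therefore $\sigma_i=\mu y_i$, with $\mu=\sum\sigma_iy_i\in A$. Since $\sum\delta y_i\,(y_i+\tilde y_i)=0$, we can replace $T_i$ by
$$T_i-\tfrac14(\mu+\tilde\mu)(y_i+\tilde y_i),$$
which is symmetric and vanishes on the diagonal. ∎

## §2. Clusters and their interaction

In this section $d=1$, and $X$ is a vector field on a closed manifold $N$. We denote by $D$ the derivative along $X$. We fix a radial probability density $\chi\in C_c^\infty(\mathbf R^2)$ with $\int a^2\chi(a,b)\,da\,db=1$.

**Definition.** A *cluster* consists of two positive numbers $m,\gamma$ and two functions $p,r\in C^\infty(N)$, with $r>0$. We call $m$ its mass, $p$ its centre and $\gamma r$ its width. To a cluster we associate the functions
$$k=\frac1{r^4}-\frac{D^2r}{r},\qquad e=-D^2p-kp,\qquad q=\frac{p^2+\gamma^2r^2}2 \tag{2.1}$$
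and the densities on $\mathbf R^2$
$$f_z(\xi,v)=\frac1{\gamma^2}\,\chi\Big(\frac{\xi-p}{\gamma r},\ \frac{r(v-Dp)-(\xi-p)Dr}{\gamma}\Big).$$

**Lemma 2.1.** *The integrals of $1$, $\xi$ and $\xi^2/2$ against $f_z$ are $1$, $p$ and $q$. Along each orbit of $X$,*
$$\partial_tf+v\,\partial_\xi f=(e+k\xi)\,\partial_vf .$$

**Proof.** Let $a=(\xi-p)/r$ and $b=r(v-Dp)-(\xi-p)Dr$. The map $(\xi,v)\mapsto(a,b)$ has Jacobian $1$, which gives the first assertion. If $\dot\xi=v$ and $\dot v=-e-k\xi$, then (2.1) yields $\dot a=b/r^2$ and $\dot b=-a/r^2$. Hence $a^2+b^2$ is constant along the characteristics, and so is $f$. ∎

The functions $(e,k)$ describe the force which a cluster needs. The moments $(p,q)$ are what the other clusters will feel of it.

**Definition.** A finite family of clusters, indexed by $i\in I$, is *balanced* if the following hold.

A) The map $z\mapsto(p_i(z))_{i\in I}$ is an embedding of $N$.

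B) Each $e_i$ and each $k_i$ is a linear combination of $1$ and of the functions $p_j,q_j$.

C) $\sum_im_i(e_i\tilde p_i+k_i\tilde q_i)\equiv0$.

D) The function $\sum_im_ik_i$ is constant, and one of the $q_i$ is constant.

**Proposition 2.2.** *Suppose that $X$ has a balanced family, and let $J\subset(\frac14,\frac12)$ be an open interval. Then there is an even $W\in C^\infty(\mathbf T^1)$, supported in $J\cup(-J)$, such that $X$ embeds in $(V_W)$. Moreover, the embedding $F$ can be chosen so that the difference of any two points in the support of $\rho_{F_z}$ lies in $J\cup(-J)\cup(-\frac14,\frac14)$.*

The four conditions are preserved if all the masses are multiplied by the same number, so we shall suppose that $\sum m_i=\frac12$. We begin with some linear algebra.

**Lemma 2.3.** *There are numbers $\alpha_i,\beta_i$ and matrices $B^{11},B^{12},B^{22}$, the first and the last symmetric, such that*
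$$e_i=\alpha_i+\sum_jm_j(B^{11}_{ij}p_j+B^{12}_{ij}q_j),\qquad k_i=\beta_i+\sum_jm_j(B^{12}_{ji}p_j+B^{22}_{ij}q_j),\tag{2.2}$$
$$\sum_jB^{12}_{ij}m_j=\sum_jB^{22}_{ij}m_j=0 .\tag{2.3}$$

**Proof.** We consider the maps $o=((m_ip_i),(m_iq_i))$ and $\iota=((e_i),(k_i))$ from $N$ to $\mathbf R^I\times\mathbf R^I$. We fix $z_0\in N$ and let $H$ be the span of the vectors $o(z)-o(z_0)$. By B), there is a linear map $L$ on $H$ with
$$\iota(z)-\iota(z_0)=L(o(z)-o(z_0)).$$
Let $\mathcal E(z,\tilde z)=\iota(z)\cdot o(\tilde z)$. By C), the kernel
$$\mathcal E(z,\tilde z)-\mathcal E(z,z_0)-\mathcal E(z_0,\tilde z)+\mathcal E(z_0,z_0)$$
is symmetric. This says that $Lh\cdot h'=h\cdot Lh'$ for $h,h'\in H$.

Let $\mu=(0,(m_i))$. By D), the range of $L$ is orthogonal to $\mu$, and $\mu\notin H$. We can therefore extend $L$ to $H\oplus\mathbf R\mu$ by $L\mu=0$, and the symmetry is preserved. If $\Pi$ is the orthogonal projection on this space, the matrix
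$$B=L\Pi+(L\Pi)^T-\Pi L\Pi$$
is symmetric and extends $L$. Thus $\iota-Bo$ is constant and $B\mu=0$. Writing $B$ in blocks, we get (2.2) and (2.3). ∎

**Proof of proposition 2.2.** For $i,j\in I$ and $\sigma,\tau\in\{-1,1\}$ we define
$$Q_{i\sigma,j\tau}(s)=\frac{\mathbf 1_{i=j}}{m_i}\Big[(\sigma+\tau)\alpha_is+\beta_i\frac{s^2}2\Big]+\sigma\tau B^{11}_{ij}\frac{s^2}2+(\sigma B^{12}_{ij}+\tau B^{12}_{ji})\frac{s^3}6+B^{22}_{ij}\frac{s^4}{24}.$$
This polynomial does not change if we exchange $(i,\sigma)$ and $(j,\tau)$. Up to terms independent of $\xi$, the average of $Q_{i\sigma,j\tau}(\sigma\xi+\tau\eta)$ over $\tau=\pm1$ is
$$\frac{\mathbf 1_{i=j}}{m_i}\Big[\alpha_i\xi+\beta_i\frac{\xi^2}2\Big]+B^{11}_{ij}\xi\eta+B^{12}_{ij}\Big(\frac{\xi^3}6+\frac{\xi\eta^2}2\Big)+B^{12}_{ji}\frac{\xi^2\eta}2+B^{22}_{ij}\Big(\frac{\xi^4}{24}+\frac{\xi^2\eta^2}4\Big).$$
Let $f^j_z$ be the density of the $j$-th cluster. We integrate the last expression against $m_jf_z^j(\eta,v)$ and sum over $j$. The terms in $\xi^3$ and $\xi^4$ cancel by (2.3). By lemma 2.1 and (2.2), we are left with
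$$\sum_{j,\tau}\frac{m_j}2\int Q_{i\sigma,j\tau}(\sigma\xi+\tau\eta)f^j_z(\eta,v)\,d\eta\,dv=e_i\xi+k_i\frac{\xi^2}2+c_i(z).\tag{2.4}$$

Now we place the clusters on the circle. Let $R$ be such that $|\xi|<R$ on the supports of all the $f^i_z$. We choose numbers $b_{i\sigma}$ such that the sums $b_{i\sigma}+b_{j\tau}$ of distinct unordered pairs, repetitions allowed, differ by at least $7R$. Distinct powers of $3$, multiplied by $7R$, will do. Let $x_0$ be the midpoint of $J$, and let $\kappa>0$ be small.

For each $(i,\sigma)$, we push $\frac{m_i}2f^i_z$ forward by the map
$$(\xi,v)\mapsto\Big(\frac{x_0}2+\kappa(b_{i\sigma}+\sigma\xi),\ \kappa\sigma v\Big).\tag{2.5}$$
We call the sum of these densities $F^+_z$, and we set
$$F_z(x,v)=F_z^+(x,v)+F^+_z(-x,-v).$$
This is a probability density. Its $4\,\#I$ pieces lie over disjoint intervals which do not depend on $z$. Hence each $p_i(z)$ is a continuous linear functional of $\rho_{F_z}$, and by A), $F$ is a family of densities. For $\kappa$ small, the difference of two points of these intervals lies in $(-\frac14,\frac14)$ if they come from the same summand of $F_z$, and in $J\cup(-J)$ otherwise.

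We choose a smooth even $W$, supported in $J\cup(-J)$, such that
$$W\big(x_0+\kappa(b_{i\sigma}+b_{j\tau}+s)\big)=\kappa^2Q_{i\sigma,j\tau}(s)\qquad\hbox{for }|s|\le2R .$$
This is possible because the intervals involved are disjoint for distinct unordered pairs, and $Q_{i\sigma,j\tau}=Q_{j\tau,i\sigma}$.

At a point $x=\frac{x_0}2+\kappa(b_{i\sigma}+\sigma\xi)$ with $|\xi|\le R$, only the second summand of $F_z$ contributes to $W*\rho_{F_z}$. By (2.4),
$$W*\rho_{F_z}(x)=\kappa^2\Big(e_i\xi+k_i\frac{\xi^2}2+c_i(z)\Big).$$
Thus, in the coordinates (2.5), the characteristics of this potential solve $\ddot\xi=-e_i-k_i\xi$. By lemma 2.1 they transport $F^+_{z(t)}$ along every orbit of $X$. Since $W*\rho_{F_z}$ is even, they also transport its mirror image. Hence $F_{z(t)}$ solves $(V_W)$. ∎

## §3. Construction of balanced families

We fix a polynomial field $Y$ on $S^\ell$ and denote by a prime the derivative along $Y$. We take $N=S^\ell\times\mathcal C$ and $X=\epsilon Y+\partial_\varphi$, so that $Da=\epsilon a'$ if $a$ depends only on $y$.

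**Proposition 3.1.** *If $\epsilon>0$ is small enough, $X$ has a balanced family.*

Let us first see what condition C) requires. By (2.1), for any family of clusters,
$$\sum_im_i(e_i\tilde p_i+k_i\tilde q_i)\equiv-D^2G+\frac12\sum_im_ik_i\big[(\delta p_i)^2+\gamma_i^2\tilde r_i^2\big],\qquad G=\sum_im_ip_i\tilde p_i .\tag{3.1}$$
We shall choose the widths first, then the kernel $G$, and the centres last.

Let $K_0\subset A$ be the span of the functions
$$y_i,\qquad w_a',\qquad w_a'',\qquad w_a'w_b',\qquad r''/r\quad(r=u^{-1/2},\ u\in U).$$
This space is finite-dimensional. Indeed, $r''/r=(\log r)''+((\log r)')^2$, and $(\log r)'$ lies in the span of the functions $y_i'/(2\pm y_i)$.

**Lemma 3.2.** *There are $u_1,\dots,u_s\in U$ such that the space $K={\rm span}(1,u_1^2,\dots,u_s^2)$ contains $K_0$, and such that, setting*
$$r_j=u_j^{-1/2},\qquad k_j=r_j^{-4}-D^2r_j/r_j=u_j^2-\epsilon^2r_j''/r_j\in K,$$
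*the following hold for $\epsilon$ small.*

*1) Every fixed element of $K$ is the sum of a constant and of a linear combination of the $k_j$, whose coefficients stay bounded as $\epsilon\to0$.*

*2) There are numbers $\lambda_j$, with positive limits as $\epsilon\to0$, such that $\sum\lambda_jk_j$ is constant.*

**Proof.** We apply lemma 1.1 to the elements of a basis of $K_0$ and to their opposites, and we list all the elements of $U$ which occur. Then $K_0\subset K$. Adding all these identities, we find $\lambda_j^0>0$ such that $\sum\lambda_j^0u_j^2$ is constant.

Let $L_\epsilon\colon\mathbf R^s\to K/\{\hbox{constants}\}$ send $(c_j)$ to the class of $\sum c_jk_j$. The map $L_0$ is onto, so $L_\epsilon$ has a right inverse $R_\epsilon$ which is continuous in $\epsilon$ near $0$. This gives point 1). For point 2) we take $\lambda=\lambda^0-R_\epsilon L_\epsilon\lambda^0$. ∎

From now on we set
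$$\zeta=w\cdot\tilde w,\qquad c=1+\cos\delta\varphi .$$
On the diagonal, $\zeta=1$ and $c=2$. The next lemma produces a kernel for which the first-order condition holds, with the form $d\varphi$. Together with lemma 3.4, it plays the role which the Nash embedding theorem has in [16].

**Lemma 3.3.** *There are $n_0$, a kernel $G_1\in{\rm Sym}_{n_0}$ and kernels $T_i\in\mathcal S_{n_0}$, all polynomial in $\epsilon$, such that $G_1=\zeta c+O(\epsilon)$, $T_i=O(\epsilon)$ and*
$$-D^2G_1+\epsilon\sum_jk_j\tilde r_j^2\equiv\sum_iy_iT_i .$$

**Proof.** We consider the one-form on $S^\ell$
$$\beta=2\,w'\cdot dw+2\epsilon\sum_jr_j'\,dr_j .$$
Since $r_j'\,dr_j=\frac14u_j^{-3}u_j'\,du_j$, we can write $\beta=\sum\beta_i\,dy_i$, with $\beta_i\in A$ affine in $\epsilon$. We set
$$b=\beta(Y),\qquad a=-\tfrac12\sum_i(\beta_i+\tilde\beta_i)\,\delta y_i,$$
$$G_1=\zeta c-\epsilon\,a\sin\delta\varphi+\tfrac12\epsilon^2(b+\tilde b)\cos\delta\varphi .$$
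The kernel $G_1$ is symmetric and elementary.

We have $\partial\sin\delta\varphi=-d\varphi$, $\partial\cos\delta\varphi=0$ and $\partial a=\beta$. On the diagonal, $a=0$ and $Da=-\epsilon b$. It follows that
$$\partial D(\zeta c)=2\epsilon\,w'\cdot dw+d\varphi,$$
$$\partial D(a\sin\delta\varphi)=\beta+\epsilon b\,d\varphi,$$
$$\partial D\big(\tfrac12(b+\tilde b)\cos\delta\varphi\big)=b\,d\varphi .$$
Therefore $\partial DG_1=d\varphi-2\epsilon\sum_jDr_j\,dr_j$. In other words, the kernel $G_*=G_1+2\epsilon\sum_jr_j\tilde r_j$ satisfies $\partial DG_*=d\varphi$.

For any function $p$ we have $D^2p\,dp=L_X(Dp\,dp)-\frac12d((Dp)^2)$. Now $G_*$ is a linear combination of kernels $p\tilde p$. Hence, with $\theta=\partial DG_*=d\varphi$,
$$\partial D^2G_*=L_X\theta-\tfrac12d(\theta(X))=0 .$$
Let $F=-D^2G_1+\epsilon\sum k_j\tilde r_j^2$. By the last formula and the definition of $k_j$,
$$\partial F=2\epsilon\sum_j(D^2r_j+k_jr_j)\,dr_j=2\epsilon\sum_jr_j^{-3}dr_j=dh,\qquad h=-\epsilon\sum_ju_j .$$

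We set $F_1=F-F(z,z)+\delta h$. This kernel is elementary, and $F_1\equiv F$. It vanishes on the diagonal and $\partial F_1=0$, so all its first derivatives vanish there. Consequently,
$$\Omega(z,\tilde z)=F_1(z,\tilde z)-F_1(\tilde z,z)$$
satisfies $\partial\Omega=0$ for every $\epsilon$.

The kernel $\Omega$ is polynomial in $\epsilon$. It vanishes for $\epsilon=0$, because then $F_1=\zeta\cos\delta\varphi-1$. Applying lemma 1.2 to each of its coefficients, we get $\Omega=\sum\delta y_i\,T_i$, with $T_i\in\mathcal S_{n_0}$ and $T_i=O(\epsilon)$. This identity says that $F_1-\sum y_iT_i$ is symmetric. Increasing $n_0$, we also have $G_1\in{\rm Sym}_{n_0}$. ∎

The kernels $T_i$ will be produced by clusters with centres in $E_{n_0}$. These clusters contribute to $G$, and so $G$ must be positive on all of $E_{n_0}$. But their own inertia could call for further clusters, of higher degree, and so on. The next lemma closes this loop; it is here that we use $|w|=1$.

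We fix $n\ge\max(n_0,2)$ such that $K\subset A_n$. This number does not depend on $\epsilon$.

**Lemma 3.4.** *There is a positive $G^0\in{\rm Sym}_n$ with the following property. For $\epsilon$ small, there are $G=G^0+O(\epsilon)$ in ${\rm Sym}_n$ and $S_j=O(\epsilon)$ in $\mathcal S_n$ such that*
$$-D^2G+\sum_{j=1}^sk_j(S_j+\epsilon\tilde r_j^2)\equiv0 .\tag{3.2}$$

**Proof.** Let
$$\psi(\zeta)=\frac{\zeta^n-1}n-(\zeta-1),\qquad G=G_1+\psi(\zeta)\,c .$$
For $\epsilon=0$, this is $G^0=\frac1n(\zeta^n+n-1)\,c$. We expand $\zeta^n$ by the multinomial formula and write $c=1+\cos\varphi\cos\tilde\varphi+\sin\varphi\sin\tilde\varphi$. This shows that $G^0$ is a sum $\sum p\tilde p$ over a set which spans $E_n$, and so it is positive.

We denote by $\psi_1=\zeta^{n-1}-1$ and $\psi_2=(n-1)\zeta^{n-2}$ the derivatives of $\psi$. Then
$$D^2(\psi c)=\epsilon^2\psi_2\,(w'\cdot\tilde w)^2c+\epsilon^2\psi_1\,(w''\cdot\tilde w)\,c-2\epsilon\,\psi_1\,(w'\cdot\tilde w)\sin\delta\varphi-\psi\cos\delta\varphi .$$
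The last term is symmetric. From $|w|=1$ we get
$$w'\cdot\tilde w=-w'\cdot\delta w,\qquad w''\cdot\tilde w=w''\cdot(w+\tilde w)+|w'|^2 .$$
Hence
$$\begin{aligned}D^2(\psi c)\equiv{}&\epsilon^2\sum_{a,b}w_a'w_b'\,\big[\psi_2\,c\,\delta w_a\delta w_b\big]+\epsilon^2\sum_aw_a''\,\big[\psi_1\,c\,(w_a+\tilde w_a)\big]\\&+\epsilon^2|w'|^2\,\big[\psi_1\,c\big]+2\epsilon\sum_aw_a'\,\big[\psi_1\,\delta w_a\sin\delta\varphi\big].\end{aligned}$$
Each bracket is symmetric, vanishes on the diagonal, and has degree at most $n$ in each of $w$ and $\tilde w$. Thus it belongs to $\mathcal S_n$. The functions in front of the brackets belong to $K_0$.

Together with lemma 3.3, this gives
$$-D^2G+\epsilon\sum_jk_j\tilde r_j^2\equiv\sum_l\kappa_lR_l,$$
where the sum is finite, the $\kappa_l\in K$ do not depend on $\epsilon$, and the $R_l\in\mathcal S_n$ are $O(\epsilon)$. By point 1) of lemma 3.2, $\kappa_l={\rm const}+\sum_jc_{lj}k_j$ with bounded $c_{lj}$. A constant multiple of $R_l$ is symmetric, so (3.2) holds with $S_j=-\sum_lc_{lj}R_l$. ∎

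**Proof of proposition 3.1.** We set
$$\Gamma_j=-S_j+C\epsilon\lambda_jG^0\quad(1\le j\le s),\qquad\Gamma_0=G-\sum_{j=1}^s\Gamma_j .$$
We fix $C$ so large that $\Gamma_1,\dots,\Gamma_s$ are positive for all small $\epsilon>0$. Since $\Gamma_0=G^0+O(\epsilon)$, it too is positive when $\epsilon$ is small. We can thus write
$$\Gamma_j=\sum_{i\in I_j}m_ip_i\tilde p_i,\qquad p_i\in E_n,\quad m_i>0,\qquad0\le j\le s,$$
with disjoint finite sets $I_j$. We arrange two further properties.

- By rescaling the $p_i$ we can prescribe the masses. We ask that $\sum_{i\in I_j}m_i=\lambda_j$ for $j\ge1$.
- Let $(g_a)$ be a basis of $E_n$. We ask that the centres with $i\in I_0$ include the function $0$ and all the functions $g_a+g_b$, $a\le b$. It suffices to give them small masses and to decompose the remaining part of $\Gamma_0$, which is still positive.

For $i\in I_j$ with $j\ge1$, we take $r=r_j$ and $\gamma_i^2=2\epsilon/\lambda_j$; the function $k$ of this cluster is $k_j$. For $i\in I_0$ we take $r=1$ and $\gamma_i=1$, so that $k=1$. We now check the four conditions.

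*Condition A).* The centres span $E_n$, which contains the $y_i$, $\cos\varphi$ and $\sin\varphi$.

*Condition B).* The span of $1$ and of the $q_i$ contains all the $(g_a+g_b)^2$. Hence it contains all the products $g_ag_b$, and therefore $E_{2n}$. On the other hand, the functions $k_j$, $w_a'$, $w_a''$ and $w_a'w_b'$ belong to $K\subset A_n$. By the Leibniz rule, $D^2p$ and $kp$ belong to $E_{2n}$ whenever $p\in E_n$ and $k\in K$. Thus the functions $e$ and $k$ of every cluster are in $E_{2n}$.

*Condition C).* For $\Gamma\in{\rm Sym}_n$, let
$$\hat\Gamma=\tfrac12\Gamma(z,z)+\tfrac12\Gamma(\tilde z,\tilde z)-\Gamma(z,\tilde z).$$
Then $\frac12\sum_{i\in I_j}m_i(\delta p_i)^2=\hat\Gamma_j$. Since $S_j$ vanishes on the diagonal, $\hat\Gamma_j=S_j+C\epsilon\lambda_j\hat G^0$ for $j\ge1$. Moreover, $\sum_im_ip_i\tilde p_i=G$, and the clusters in $I_0$ contribute a symmetric kernel to the last sum in (3.1). So the right-hand side of (3.1) is equivalent to
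$$-D^2G+\sum_{j=1}^sk_j(S_j+\epsilon\tilde r_j^2)+C\epsilon\Big(\sum_{j=1}^s\lambda_jk_j\Big)\hat G^0 .$$
The last term is symmetric by point 2) of lemma 3.2, and the rest is $\equiv0$ by (3.2).

*Condition D).* The sum of $mk$ over all the clusters is $\sum_{j\ge1}\lambda_jk_j+\sum_{i\in I_0}m_i$, which is constant. The cluster of $I_0$ with centre $0$ has $q=\frac12$. ∎

## §4. Proof of theorems 1 and 2

We first reduce all the polynomial fields to a countable list, by treating their coefficients as constant variables.

**Lemma 4.1.** *There is a sequence $(Z_\nu)$ of polynomial fields on spheres with the following property. For every polynomial field $Y$ on a sphere there is $\nu$ such that, for all small $|\epsilon|$, the field $\epsilon Y$ is smoothly conjugate to the restriction of $Z_\nu$ to an invariant submanifold.*

**Proof.** On $S^\ell$, the field $Y$ coincides with $|y|^2Y-(Y\cdot y)y$, which is orthogonal to $y$ everywhere. Given $\ell$ and a degree, let $Y_1,\dots,Y_h$ be a basis of the polynomial fields on $\mathbf R^{\ell+1}$ which have at most that degree and are everywhere orthogonal to $y$. On the unit sphere of $\mathbf R^{\ell+1}\times\mathbf R^h\times\mathbf R$ we consider the polynomial field
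$$Z(y,a,a_0)=\Big(\frac12\sum_ja_jY_j(2y),\,0,\,0\Big).$$
For $|a|^2+a_0^2=\frac34$, the sphere $\{|y|=\frac12\}\times\{(a,a_0)\}$ is invariant. On it, the map $y\mapsto2y$ conjugates $Z$ to $\sum a_jY_j$. There are countably many choices of $\ell$ and of the degree. ∎

**Proof of theorem 1.**

**Step 1.** We construct one universal interaction on the circle. Let $J_1,J_2,\dots$ be disjoint open intervals in $(\frac14,\frac12)$. By propositions 3.1 and 2.2, there are $\epsilon_\nu>0$ and interactions $W_\nu$, supported in $J_\nu\cup(-J_\nu)$, such that $X_\nu=\epsilon_\nu Z_\nu+\partial_\varphi$ embeds in $(V_{W_\nu})$.

If $f$ solves the equation with interaction $W$, then $\omega^{-1}f(\omega t,x,v/\omega)$ solves the equation with interaction $\omega^2W$. We choose $\omega_\nu>0$ with $\omega_\nu^2\|W_\nu\|_{C^\nu}\le2^{-\nu}$, and we set
$$W_*=\sum_\nu\omega_\nu^2W_\nu\in C^\infty(\mathbf T^1).$$
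On the open set $J_\nu\cup(-J_\nu)\cup(-\frac14,\frac14)$ we have $W_*=\omega_\nu^2W_\nu$. By the last assertion of proposition 2.2, these two interactions exert the same force on the support of the densities of the $\nu$-th family. Hence every $\omega_\nu X_\nu$ embeds in $(V_{W_*})$, and $W_*$ is universal by lemma 4.1.

**Step 2.** We prove density. Let $W_0$ be an even trigonometric polynomial on $\mathbf T^d$, let $L$ be an integer larger than its degree, and let $\eta>0$. We set
$$W(x)=W_0(x)+\frac{\eta^2}{L^2}W_*(Lx_1).$$
Given a solution $f$ of $(V_{W_*})$, we define
$$g(t,x,v)=\frac L\eta\,f\Big(\eta t,Lx_1,\frac L\eta v_1\Big)\,g_0(v_2,\dots,v_d),$$
where $g_0$ is a fixed smooth probability density with compact support, omitted if $d=1$.

Then $\rho_g(t,x)=\rho_f(\eta t,Lx_1)$. The Fourier modes of this function are multiples of $(L,0,\dots,0)$, so $W_0*\rho_g$ is constant and
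$$W*\rho_g={\rm const}+\frac{\eta^2}{L^2}(W_**\rho_f)(\eta t,Lx_1).$$
By the chain rule, $g$ solves $(V_W)$. Thus, if $X$ embeds in $(V_{W_*})$, then $\eta X$ embeds in $(V_W)$, and $W$ is universal. Since $W\to W_0$ in $C^\infty$ as $\eta\to0$, and the even trigonometric polynomials are dense, the theorem follows. ∎

**Proof of theorem 2.** We begin with point 1). By the Nash–Tognoli theorem ([2], chapter 14), we can suppose that $M$ is a nonsingular algebraic subset of $\mathbf R^k$, of codimension $c$ say. Thus the Jacobian matrix of a set of generators of its ideal has rank $c$ at every point of $M$.

We choose $c$ rows and $c+1$ columns of this matrix, add the row of the corresponding coordinate vector fields, and take the formal determinant. We obtain a polynomial vector field. It is tangent to $M$, because the minors of order $c+1$ of the Jacobian vanish there. By Cramer's rule, the finitely many fields obtained in this way span every tangent space of $M$.

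We now send $M$ into $S^k$ by inverse stereographic projection. As in [4], the images of these fields become polynomial fields $\Xi_j$ on $S^k$ after multiplication by a power of $1-y_0$, a function which is positive on $M$.

A diffeomorphism of $M$ isotopic to the identity is the time-$2\pi$ map of a $2\pi$-periodic field $\sum_ja_j(p,s)\,\Xi_j(p)$, with smooth coefficients. We approximate the $a_j$ in $C^\infty$ by polynomials in $p$, $\cos s$ and $\sin s$. This gives a dense set of time-$2\pi$ maps $g$.

For such a $g$, the field $\partial_s+\sum a_j\Xi_j$ on $S^k\times S^1$ is polynomial in the ambient coordinates. We identify $S^k\times S^1$ with a submanifold of $S^{k+2}$ by a homothety. Subtracting the radial component, we extend this field to a polynomial field $Y$ on $S^{k+2}$.

Since $W$ is universal, $\omega(Y/n+\partial_\varphi)$ embeds in $(V_W)$ for some $\omega>0$ and some positive integer $n$. At time $T=2\pi n/\omega$, its flow sends $(p,s,\varphi)=(p,0,0)$ to $(g(p),0,0)$. Restricting the family of densities to $M\times\{0\}\times\{0\}$, we obtain point 1).

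For point 2), we recall from [15] that there is a diffeomorphism of $S^2$, isotopic to the identity, such that every $C^1$-close diffeomorphism has a compact invariant set on which it is conjugate to the shift on $\{0,1\}^{\mathbf Z}$. By point 1), we can choose one of these maps $g$ in such a way that $\Phi_W^T(F_p)=F_{g(p)}$. We let $\Lambda$ be the image of its invariant set under $p\mapsto F_p$. ∎
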